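\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\step}[1]{\xrightarrow{\,#1\,}}
\newcommand{\weak}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\silent}{\Longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Ins}{\mathit{Ins}}
\newcommand{\Pos}{\mathit{Pos}}
\newcommand{\Abs}{\mathit{Abs}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\conf}{\mathit{conf}}
\newcommand{\names}{\mathit{names}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\reset}{\mathsf{reset}}
\newcommand{\nop}{\mathsf{skip}}
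\newcommand{\fin}{\mathsf{end}}
\newcommand{\monus}{\mathbin{\dot{-}}}

\title{Branching Regularity is Undecidable\\ for Normed Basic Parallel Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper shows that it is undecidable whether a normed Basic Parallel Process is branching bisimilar to some finite-state process, although branching bisimilarity between two such processes is decidable. The result extends to every equivalence between branching and weak bisimilarity. It follows that one can compute neither a Presburger formula for branching bisimilarity nor a bound on the size of a finite-state equivalent. The proof is a reduction from boundedness of counter machines with resets. It is phrased in terms of concrete processes, here processes in which the silent steps that consume a counter are not inert. Concreteness is established by induction on the counter values, each value being certified by a run of the machine that needs smaller values only.
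\end{abstract}

\section{Introduction}

In~\cite{CHL11}, Wojciech Czerwi\'nski, Piotr Hofman and S{\l}awomir Lasota prove that branching bisimilarity is decidable for normed Basic Parallel Processes (BPP). These are the processes generated by commutative context-free grammars in which every variable can terminate. The sequential counterpart, normed BPA, is treated by Yuxi Fu in~\cite{Fu13}. He obtains two decision procedures, one for equivalence and one for \emph{regularity}, the question whether a process is equivalent to any finite-state process at all. For normed BPP the second question has, to our knowledge, remained open.

The present paper answers it in the negative. The known results pointed the other way. Regularity with respect to strong bisimilarity is decidable for all Petri nets~\cite{JE96}, is PSPACE-complete for BPP~\cite{Srb02,Kot05}, and is decidable in polynomial time for normed BPP~\cite{Kuc96}. Moreover, branching bisimilarity on a BPP system is a finitely generated congruence, and in the normed case membership of this congruence can be tested. We show that nevertheless no algorithm can tell whether a process reaches finitely many of its classes.

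The source of the difficulty is visible in the following system with two variables.
\begin{equation}\label{eq-intro}
Y \step{y} Y \qquad Y \step{\tau} W \qquad\qquad
W \step{w} W \qquad W \step{\tau} WW \qquad W \step{\tau} \eps
\end{equation}
Compare the three processes $Y$, $YY$ and~$YW$, where juxtaposition is parallel composition. For a single~$Y$, the silent step to~$W$ gives up the action~$y$. When one of two copies takes the step, nothing is given up, and $YY$ is branching bisimilar to~$YW$. So the step is \emph{inert} if part of the population takes it, but not if all of it does. Because $W$ and~$WW$ are equivalent, the powers of~$Y$ collapse from the second one onwards. In general, a normed process is regular precisely when the powers of each variable that it can accumulate collapse at some point.

Our notion of concreteness is named after, and analogous to, one in the work of van Glabbeek, Groote and de Vink~\cite{GGV26} on axiomatising branching bisimilarity of probabilistic processes. They single out the \emph{concrete} processes, which have no inert or partially inert steps. On these, a silent step has to be answered like a visible one, so that methods for strong bisimilarity apply. A cancellation law~\cite{GGV23} ensures in their setting that a step which is inert within a distribution is also inert for the state that takes it. For multisets this law fails, as (\ref{eq-intro}) shows, and concreteness comes to depend on the number of copies.

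We therefore use concreteness level by level. A counter with value~$a$ is represented by a power~$C^a$. As long as these powers are concrete, the bisimulation game follows a counter machine step by step. The rules for~$C$ are chosen such that $C^{a+1}$ is concrete if the machine can reach the value~$a$. This looks circular, as the game needs concrete counters in the first place. However, a machine that reaches a total of~$a$ does so for a first time, and up to that moment it has used no larger value. Thus concreteness at level~$a$ suffices to prove concreteness at level~$a+1$. If the machine is unbounded, the induction never stops and the process is not regular. If the machine is bounded, a silent step of~$C$ becomes inert at some level, and the whole system collapses to finitely many classes.

\paragraph{Related work}
Branching regularity of normed BPA, shown decidable in~\cite{Fu13}, is PSPACE-hard and in EXPTIME~\cite{YHH17}. With respect to weak bisimilarity, regularity is undecidable for Petri nets~\cite{JE96} and PSPACE-hard for normed BPP~\cite{Srb03}. G\"oller and Parys~\cite{GP26} recently determined its complexity for pushdown systems with deterministic silent steps, and remark that decidability seems to be open for most other central classes. Undecidability proofs for Petri nets are of little help here, since the components of a BPP process do not synchronise. For the same reason, the undecidability of branching bisimilarity for normed one-counter nets and normed PA~\cite{YFH14}, which relies on control states and on sequential composition, does not carry over.

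Two ingredients of our construction have precedents. Variables that silently generate, and thereby absorb, other variables are the main obstacle in~\cite{CHL11}. They are used to the advantage of the defending player in~\cite{May03,YFH14}, and the related redundant sets of~\cite{Fu13} store information in~\cite{YHH17}. Running a machine with resets backwards, so that resets turn into zero tests, is the familiar duality between lossy counter machines and machines with incrementing errors, cf.~\cite{Sch16}. That parallel decomposition behaves badly in the presence of silent steps is discussed in~\cite{Lut16}. What we add is a way to keep the counters of a machine exact just as far as the machine can use them, while all other variables saturate after at most two copies.

\bigskip\noindent
Section~\ref{sec-prelim} fixes notation and recalls the two bisimilarities. Section~\ref{sec-concrete} introduces BPP, characterises regularity, and adapts concreteness to multisets. Section~\ref{sec-counter} translates a machine with resets into a normed system. In Section~\ref{sec-branching} we prove that bounded machines yield regular processes. Section~\ref{sec-undecidable} supplies the converse, the main theorem and its consequences. Section~\ref{sec-concl} concludes.

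\section{Preliminaries}\label{sec-prelim}

Finite multisets are written as products, with $\eps$ for the empty multiset. We write $\mu(X)$ for the number of copies of~$X$ in~$\mu$, and $\mu \leqslant \nu$ for multiset inclusion. Vectors in~$\mathbb{N}^k$ are ordered componentwise and $e_i$ is the $i$-th unit vector. The vector $v \monus e_i$ equals $v - e_i$ if $v_i > 0$, and equals~$v$ otherwise.

We consider labelled transition systems over a finite set of actions that contains the silent action~$\tau$. The states reachable from a state are its \emph{derivatives}. We write $\mu \step{(\alpha)} \mu'$ if $\mu \step{\alpha} \mu'$, or if $\alpha = \tau$ and $\mu = \mu'$. The relation~$\silent$ is the reflexive transitive closure of~$\step{\tau}$, and $\weak{\alpha}$ is the composition of $\silent$, $\step{(\alpha)}$ and~$\silent$.

\begin{definition}[Branching and weak bisimilarity]
Let $\calR$ be a symmetric relation on states.
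\begin{itemize}
\item[(a)] $\calR$ is a \emph{branching bisimulation} if, whenever $\mu \mathrel{\calR} \nu$ and $\mu \step{\alpha} \mu'$, there are $\bar\nu, \nu'$ with $\nu \silent \bar\nu \step{(\alpha)} \nu'$, $\mu \mathrel{\calR} \bar\nu$ and $\mu' \mathrel{\calR} \nu'$.
\item[(b)] $\calR$ is a \emph{weak bisimulation} if, whenever $\mu \mathrel{\calR} \nu$ and $\mu \step{\alpha} \mu'$, there is a $\nu'$ with $\nu \weak{\alpha} \nu'$ and $\mu' \mathrel{\calR} \nu'$.
\end{itemize}
The largest such relations are \emph{branching bisimilarity}~$\simeq$ and \emph{weak bisimilarity}~$\approx$.
\end{definition}

\noindent
We use the following standard properties, see~\cite{Mil89,GW96,Bas96}.

\begin{lemma}\label{lem-standard}
The relations $\simeq$ and~$\approx$ are equivalences, and ${\simeq} \subseteq {\approx}$. Furthermore:
\begin{itemize}
\item[(a)] If $\mu \silent \nu \silent \mu$, then $\mu \simeq \nu$.
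\item[(b)] If $\mu \silent \mu' \silent \mu''$ and $\mu \approx \mu''$, then $\mu \approx \mu'$.
\item[(c)] If $\mu \approx \nu$ and $\mu \weak{\alpha} \mu'$, then $\nu \weak{\alpha} \nu'$ for some $\nu' \approx \mu'$. \qed
\end{itemize}
\end{lemma}

\noindent
Given an equivalence~$\asymp$, a state is \emph{$\asymp$-regular} if it is $\asymp$-equivalent to a state of some finite transition system. For ${\asymp} \in \{{\simeq},{\approx}\}$ this holds iff its derivatives fall into finitely many $\asymp$-classes. Indeed, every state is equivalent to its class in the quotient system, and every derivative of a state is equivalent to a derivative of any equivalent state.

\section{Concrete processes}\label{sec-concrete}

This section reduces regularity to a question about powers of single variables, and introduces the tool with which we tell such powers apart.

\begin{definition}[Basic Parallel Processes]
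A \emph{BPP system} consists of a finite set of variables and a finite set of rules $X \step{\alpha} \rho$, with $X$ a variable, $\alpha$ an action and $\rho$ a multiset of variables. A \emph{process} is a multiset of variables. The transitions are $\mu X \step{\alpha} \mu\rho$, for each process~$\mu$ and each rule $X \step{\alpha} \rho$. The system is \emph{normed} if $\eps$ is a derivative of every variable.
\end{definition}

\noindent
Both $\simeq$ and~$\approx$ are congruences: $\mu \simeq \nu$ implies $\gamma\mu \simeq \gamma\nu$, and likewise for~$\approx$. The next result is needed only for the corollaries at the end of Section~\ref{sec-undecidable}.

\begin{theorem}[\cite{CHL11}]\label{thm-chl}
Given a normed BPP system and two of its processes $\mu$ and~$\nu$, it is decidable whether $\mu \simeq \nu$. \qed
\end{theorem}

\noindent
Call a variable \emph{unbounded from~$\mu$} if derivatives of~$\mu$ contain arbitrarily many copies of it. The set of these variables can be computed~\cite{KM69}.

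\begin{lemma}\label{lem-criterion}
A process~$\mu$ of a normed system is $\simeq$-regular iff for every variable~$X$ that is unbounded from~$\mu$ there are $m < m'$ with $X^m \simeq X^{m'}$.
\end{lemma}

\begin{proof}
Let $X$ be unbounded from~$\mu$. By normedness, any part of a derivative can be removed, so every power of~$X$ is a derivative of~$\mu$. If $\mu$ is regular, two of these powers are equivalent. Conversely, an equivalence $X^m \simeq X^{m'}$ allows us to bring the number of copies of~$X$ in any process below~$m'$. If this is possible for all unbounded variables, the derivatives of~$\mu$ fall into finitely many classes.
\end{proof}

\noindent
A silent step is inert if its source and target are equivalent. We cannot ask that a process has no inert steps at all, since our systems will contain silent cycles. What matters is that no copy of a counter can be dispensed with. We phrase this for weak bisimilarity, which gives the stronger notion.

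\begin{definition}[Concrete powers]
A variable~$X$ is \emph{counted} if no silent step increases the number of copies of~$X$. For such a variable, the process~$X^a$ is \emph{concrete} if $X^a \approx \nu$ implies $\nu(X) \geqslant a$.
\end{definition}

\begin{example}
In the system~(\ref{eq-intro}) the variable~$Y$ is counted. The process~$Y$ is concrete, because a process without~$Y$ never performs~$y$. The process~$YY$ is not: the pairs $(YY,YW)$ and $(YW,YY)$ together with the identity form a branching bisimulation.
\end{example}

\noindent
Concreteness of the powers of~$X$ carries over to arbitrary surroundings. This will serve as our substitute for cancellation.

\begin{lemma}[Counting]\label{lem-counting}
Suppose that $Z \silent \eps$ for every variable~$Z$, that $X$ is counted, and that $X^b$ is concrete for all $b \leqslant a$. Then $\mu \approx \nu$ implies $\min(\mu(X),a) = \min(\nu(X),a)$.
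\end{lemma}

\begin{proof}
Put $b = \min(\mu(X),a)$. Then $\mu \silent X^b$, hence $\nu \silent \nu'$ for some $\nu' \approx X^b$. As $X$ is counted and $X^b$ is concrete, $\nu(X) \geqslant \nu'(X) \geqslant b$. The other inequality is symmetric.
\end{proof}

\noindent
In particular, in a process with at most $a$ copies of~$X$, no silent step that consumes an~$X$ is inert. The undecidability proof now takes four steps.
\begin{enumerate}
\item We translate a machine with resets into a normed system with counted variables~$C_i$ (Definition~\ref{def-system}).
\item We show that two families of control variables are branching bisimilar whenever the surrounding counters exceed what the machine can reach (Lemma~\ref{lem-defender}). For a bounded machine this makes a step of~$C_i$ inert and the system finite up to~$\simeq$ (Theorem~\ref{thm-bounded}).
\item We show that, among concrete counter values, each run of the machine separates the two families (Lemma~\ref{lem-run}).
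\item For an unbounded machine we deduce by induction that all powers of the~$C_i$ are concrete (Theorem~\ref{thm-unbounded}).
\end{enumerate}

\section{Counter processes}\label{sec-counter}

We first describe the machines from which we reduce.

\begin{definition}[Reset machines]
A \emph{reset machine} has a finite set~$Q$ of states, an initial state~$p_0$, a number $k \geqslant 1$ of counters, and a finite set~$\Ins$ of instructions $(p,\mathit{op},q)$. Here $p,q \in Q$, and $\mathit{op}$ is $\nop$, $\inc_i$, $\dec_i$ or $\reset_i$ with $1 \leqslant i \leqslant k$. Such an instruction leads from the configuration $(p,v)$, where $v \in \mathbb{N}^k$, to $(q,v')$. The vector~$v'$ is, respectively, $v$, $v+e_i$, $v - e_i$ (provided $v_i > 0$), or $v$ with its $i$-th component set to~$0$.

Runs start in $(p_0,0)$. The machine is \emph{bounded} if its runs reach finitely many configurations. A configuration $(q,v)$ is \emph{coverable} if some run ends in $(q,w)$ with $w \geqslant v$.
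\end{definition}

\begin{theorem}[\cite{DFS98}]\label{thm-dfs}
It is undecidable whether a reset machine is bounded. \qed
\end{theorem}

\noindent
The theorem is stated in~\cite{DFS98} for Petri nets with reset arcs. To obtain a machine, build the initial marking by increments, and replace each net transition by a sequence of decrements, resets and increments. This does not affect boundedness.

Our processes will execute a machine backwards. For an instruction $t = (p,\mathit{op},q)$ define
\[
\pre_t(v) =
\begin{cases}
v + e_i & \text{if $\mathit{op} = \dec_i$,}\\
v \monus e_i & \text{if $\mathit{op} = \inc_i$,}\\
v & \text{if $\mathit{op} = \nop$, or if $\mathit{op} = \reset_i$ and $v_i = 0$.}
\end{cases}
\]
If $\mathit{op} = \reset_i$ and $v_i > 0$, then $\pre_t(v)$ is undefined. Inspection of the four operations gives the following.

\begin{lemma}\label{lem-pre}
The instruction $t = (p,\mathit{op},q)$ leads from $(p,w)$ to some $(q,w')$ with $w' \geqslant v$ iff $\pre_t(v)$ is defined and $\pre_t(v) \leqslant w$. In particular, if $(p,\pre_t(v))$ is coverable, then so is $(q,v)$. \qed
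\end{lemma}

\noindent
From now on we fix a reset machine~$\mathcal{N}$. We extend it to a machine~$\mathcal{M}$ that may, at any moment, gather its counter contents in one counter. To this end we add states $q_i$ and~$r_i$, for $1 \leqslant i \leqslant k$, a state~$z$, and the instructions
\[
(p,\nop,q_i), \qquad (q_i,\dec_j,r_i), \qquad (r_i,\inc_i,q_i), \qquad t_i = (q_i,\inc_i,z),
\]
for all states~$p$ of~$\mathcal{N}$ and all $1 \leqslant i,j \leqslant k$. Below, $Q$, $\Ins$, runs and coverability refer to~$\mathcal{M}$.

\begin{lemma}\label{lem-gather}
\mbox{}
\begin{itemize}
\item[(a)] If $\mathcal{N}$ is bounded, there is an $a \geqslant 1$ such that $(q_i, a e_i)$ is coverable for no~$i$.
\item[(b)] If $\mathcal{N}$ is unbounded, then for all $a \geqslant 0$ and all~$i$ there is a run that ends in $(q_i, a e_i)$ and in which no counter exceeds~$a$.
\end{itemize}
\end{lemma}

\begin{proof}
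(a) Take $a$ larger than the sum of the counters in every reachable configuration of~$\mathcal{N}$. Entering~$q_i$, or going round via~$r_i$, leaves this sum unchanged.

(b) The sum of the counters starts at~$0$ and grows by at most one per step. Take a run of~$\mathcal{N}$ up to the first moment at which the sum equals~$a$. Then enter~$q_i$ and move the contents of the other counters to counter~$i$.
\end{proof}

\noindent
The control of the machine will be located at \emph{positions}, the elements of $\Pos = Q \uplus \Ins \uplus \{\fin\}$.

\begin{definition}[The system $\Delta$]\label{def-system}
The variables of~$\Delta$ are $C_i$ and~$D_i$ for $1 \leqslant i \leqslant k$, the variables $Y$ and~$W$, and the \emph{control variables} $L_s$ and~$R_s$ for $s \in \Pos$. The \emph{names} of $C_i$, $D_i$, $Y$ and~$W$ are $c_i$, $d_i$, $y$ and~$w$. Both $L_s$ and~$R_s$ have the name~$s$. Each variable~$X$ \emph{absorbs} a set $\Abs(X)$ of positions:
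\begin{align*}
\Abs(C_i) &= \{\, t \in \Ins \mid \text{$t$ has operation $\reset_i$} \,\} \cup \{\fin\},\\
\Abs(D_i) &= \Pos \setminus \{\, t \in \Ins \mid \text{$t$ has operation $\inc_i$} \,\},\\
\Abs(W) &= \Ins,
\end{align*}
and $\Abs(X) = \emptyset$ for the other variables. The rules are those of Table~\ref{tab-rules}. The names, the actions $b_i$ and~$f$, and the pairs of positions are distinct visible actions. We refer to E1--E3 as the \emph{edge rules}.
\end{definition}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l l l|}
\hline
N & $X \step{x} X$ & for every variable $X$, with name $x$\\
I & $X \step{\tau} XX$ \ and \ $X \step{\tau} \eps$ & for $X \in \{D_i, W, L_s, R_s\}$\\
A & $X \step{\tau} X H_s$ & for $s \in \Abs(X)$\\
\hline
S1 & $C_i \step{\tau} D_i Y$ & \\
S2 & $Y \step{\tau} W$ & \\
\hline
T1 & $C_i \step{b_i} D_i Y L_{t_i}$ & \\
T2 & $D_i \step{b_i} D_i R_{t_i}$ & \\
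\hline
E1 & $H_q \step{(q,t)} H_t\, \delta_t$ & for $t = (p,\mathit{op},q) \in \Ins$\\
E2 & $H_t \step{(t,p)} H_p$ & for $t = (p,\mathit{op},q) \in \Ins$\\
E3 & $H_{p_0} \step{(p_0,\fin)} H_{\fin}$ & \\
F & $L_{\fin} \step{f} \eps$ & \\
\hline
\end{tabular}
\caption{The rules of $\Delta$. The letter $H$ ranges over $L$ and~$R$. The process $\delta_t$ is $C_i$ if $t$ has operation~$\dec_i$, and is $\eps$ otherwise.}
\label{tab-rules}
\end{table}

\noindent
For a process~$\gamma$, let $\Abs(\gamma)$ be the union of the sets $\Abs(X)$ with $X$ in~$\gamma$, and let $c(\gamma) = (\gamma(C_1),\ldots,\gamma(C_k))$. For $v \in \mathbb{N}^k$ we put $C^v = C_1^{v_1} \cdots C_k^{v_k}$.

\begin{lemma}\label{lem-laws}
\mbox{}
\begin{itemize}
\item[(a)] $X \silent \eps$ for every variable~$X$. In particular, $\Delta$ is normed.
\item[(b)] Each $C_i$ is counted.
\item[(c)] $XX \simeq X$ for $X \in \{D_i, W, L_s, R_s\}$.
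\item[(d)] If $s \in \Abs(\gamma)$, then $\gamma L_s \simeq \gamma \simeq \gamma R_s$.
\item[(e)] Every power of~$C_1$ is a derivative of~$L_{q_1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and~(b) are read off from the silent rules I, A, S1 and~S2. In (c) and~(d) the processes lie on a silent cycle, by rules I and~A, so Lemma~\ref{lem-standard}a applies. For~(e), the edge rules for $(r_1,\inc_1,q_1)$ and $(q_1,\dec_1,r_1)$ lead from $L_{q_1}$ to~$L_{q_1} C_1$. This can be repeated, after which $L_{q_1}$ vanishes by rule~I.
\end{proof}

\noindent
The two families of control variables differ only in rule~F. To distinguish $\gamma L_s$ from~$\gamma R_s$ one therefore has to move the control to~$\fin$. By Lemma~\ref{lem-laws}d, this must be done without ever visiting a position that the surrounding process absorbs.

\begin{example}
A position with operation~$\reset_i$ is absorbed by~$C_i$, so it can be passed only if counter~$i$ is empty. Likewise, $\fin$ can be entered only if all counters are empty. Now let $t = (p,\inc_i,q)$. Writing $(s,\gamma)$ for the control at~$s$ next to the process~$\gamma$, one copy of~$C_i$ is removed by the sequence
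\begin{equation}\label{eq-dec}
(t, C^u C_i),\quad (t, C^u D_i Y),\quad (t, C^u Y),\quad (p, C^u Y),\quad (p, C^u W),\quad (p, C^u).
\end{equation}
The variable~$D_i$ confines the first step to positions with operation~$\inc_i$. The variable~$Y$ records that the step has been taken. It cannot be erased at~$t$, since $W$ absorbs~$t$. Nor can the step be taken twice, since $YY \simeq YW$. The rules T1 and~T2 play no part here. They let a comparison of $C_i$ with~$D_i Y$ start a fresh computation at~$t_i$.
\end{example}

\section{Branching bisimilarity for counter processes}\label{sec-branching}

We now give a sufficient condition for $\gamma L_s \simeq \gamma R_s$. It has to cover arbitrary processes~$\gamma$, including those that contain further control variables.

A process is \emph{tidy} if it contains at most one~$Y$. For any~$\gamma$ we obtain a tidy process~$\gamma^\circ$ by replacing all copies of~$Y$ but one by copies of~$W$. Note that $\gamma \silent \gamma^\circ$, that every variable of~$\gamma$ occurs in~$\gamma^\circ$, and that $(\gamma\rho)^\circ = (\gamma^\circ\rho)^\circ$.

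\begin{definition}[Safety]
For a tidy process~$\gamma$ and a position $s \neq \fin$ we define the configuration
\[
\conf(s,\gamma) =
\begin{cases}
(s, c(\gamma)) & \text{if $s \in Q$,}\\
(p, c(\gamma) \monus e_i) & \text{if $s = (p,\inc_i,q)$ and $Y$ does not occur in $\gamma$,}\\
(p, c(\gamma)) & \text{for any other $s = (p,\mathit{op},q)$.}
\end{cases}
\]
The pair $(s,\gamma)$ is \emph{safe} if $s \in \Abs(\gamma)$, or if $s \neq \fin$ and $\conf(s,\gamma)$ is not coverable.
\end{definition}

\noindent
A configuration that is not coverable remains so when its vector grows. Hence safety is \emph{monotone}: if $\gamma \leqslant \gamma'$ are tidy and $(s,\gamma)$ is safe, then so is $(s,\gamma')$. Safety is also preserved by transitions, as long as the position is not absorbed.

\begin{lemma}\label{lem-safe}
Let $\gamma$ be tidy, let $(s,\gamma)$ be safe, and let $s \notin \Abs(\gamma)$.
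\begin{itemize}
\item[(a)] If $\gamma \step{\alpha} \gamma'$, then $(s,\gamma'^\circ)$ is safe.
\item[(b)] If $H_s \step{(s,s')} H_{s'}\delta$ is an edge rule, then $(s',\gamma\delta)$ is safe.
\end{itemize}
\end{lemma}

\begin{proof}
By assumption $s \neq \fin$ and $\conf(s,\gamma)$ is not coverable.

(a) Rules other than S1, T1 and~S2 remove no $C_i$ and no~$Y$, so they do not decrease the vector of the configuration. Suppose S2 is applied. If $s \in \Ins$, then $W$ absorbs~$s$. If $s \in Q$, the configuration is unchanged.

Suppose S1 or~T1 is applied to~$C_i$. Then $\gamma'$ contains~$D_i$, which absorbs~$s$ unless $s = (p,\inc_i,q)$ for some $p$ and~$q$. Assume the latter. If $\gamma$ contains~$Y$, then $\gamma'^\circ$ contains~$W$, which absorbs~$s$. Otherwise $\gamma'$ is tidy, and $\conf(s,\gamma') = (p, c(\gamma) - e_i) = \conf(s,\gamma)$.

(b) For rule~E1, let $s = q$ and $s' = t = (p,\mathit{op},q)$. If $\pre_t(c(\gamma))$ is undefined, then $\mathit{op} = \reset_i$ and $C_i$ occurs in~$\gamma$, so $t$ is absorbed. Otherwise $(p,\pre_t(c(\gamma)))$ is not coverable, by Lemma~\ref{lem-pre}. Moreover, $\conf(t,\gamma\delta_t) = (p,u)$ for some $u \geqslant \pre_t(c(\gamma))$.

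For rule~E2, let $s = t$ and $s' = p$. Then $\conf(t,\gamma) = (p,u)$ with $u \leqslant c(\gamma)$, so $(p,c(\gamma))$ is not coverable.

For rule~E3, the configuration $(p_0,c(\gamma))$ is not coverable, hence $c(\gamma) \neq 0$. Thus some $C_i$ occurs in~$\gamma$, and it absorbs~$\fin$.
\end{proof}

\noindent
Because control variables can be duplicated, the next lemma has to deal with several of them at once. For a multiset~$\sigma$ of positions, let $L_\sigma$ and~$R_\sigma$ be the corresponding multisets of control variables. The proof exhibits a branching bisimulation and is given in the appendix.

\begin{lemma}\label{lem-defender}
Let $\gamma_1^\circ = \gamma_2^\circ = \gamma$, and let $\sigma$ be a multiset of positions such that $(s,\gamma)$ is safe for each~$s$ in~$\sigma$. Then $\gamma_1 L_\sigma \simeq \gamma_2 R_\sigma$.
\end{lemma}

\noindent
We use the lemma to show that rule~S1 becomes inert beyond the reach of the machine.

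\begin{lemma}\label{lem-inert}
If $a \geqslant 1$ and $(q_i, a e_i)$ is not coverable, then $C_i^{a+1} \simeq C_i^a D_i Y$.
\end{lemma}

\begin{proof}
We have $\conf(t_i, C_i^a D_i Y) = (q_i, a e_i)$. So, by Lemma~\ref{lem-defender} and congruence,
\begin{equation}\label{eq-test}
\gamma D_i Y L_{t_i} \simeq \gamma D_i Y R_{t_i} \qquad \text{for all } \gamma \geqslant C_i^a .
\end{equation}
Let $\calR$ be the symmetric closure of $\{\, (\gamma C_i, \gamma D_i Y) \mid \gamma \geqslant C_i^a \,\} \cup {\simeq}$. We check that $\calR$ is a branching bisimulation.

A step of $\gamma D_i Y$ is answered by $\gamma C_i \step{\tau} \gamma D_i Y$ followed by that very step. For the steps of~$\gamma C_i$ there are three cases.
\begin{itemize}
\item Rule S1 for~$C_i$ leads to $\gamma D_i Y$. It is answered by staying idle.
\item Rule T1 for~$C_i$ leads to $\gamma D_i Y L_{t_i}$. It is answered by rule~T2, using~(\ref{eq-test}).
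\item Any other rule removes no~$C_i$. As $a \geqslant 1$, the step can be viewed as a step $\gamma \step{\alpha} \gamma'$ with $\gamma' \geqslant C_i^a$. It is answered by $\gamma D_i Y \step{\alpha} \gamma' D_i Y$. \qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm-bounded}
If $\mathcal{N}$ is bounded, then the processes of~$\Delta$ fall into finitely many $\simeq$-classes.
\end{theorem}

\begin{proof}
It suffices to find, for each variable, two distinct powers that are equivalent. For $D_i$, $W$ and the control variables this is Lemma~\ref{lem-laws}c. Lemma~\ref{lem-defender} with empty~$\sigma$ gives $YY \simeq YW$, and therefore
\[
YYY \simeq YWW \simeq YW \simeq YY .
\]
Hence also $(D_i Y)^3 \simeq (D_i Y)^2$. With $a$ as in Lemma~\ref{lem-gather}a, repeated use of Lemma~\ref{lem-inert} yields
\[
C_i^{a+3} \simeq C_i^a (D_i Y)^3 \simeq C_i^a (D_i Y)^2 \simeq C_i^{a+2} . \qedhere
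\]
\end{proof}

\section{Undecidability of branching regularity}\label{sec-undecidable}

It remains to treat unbounded machines. We work with weak bisimilarity throughout, so that the inequivalences obtained hold for branching bisimilarity too. Up to and including Lemma~\ref{lem-run}, we fix a number $a \geqslant 0$ and assume
\begin{equation}\label{eq-hyp}
\text{$C_i^b$ is concrete for all $i$ and all $b \leqslant a$.} \tag{$\ast_a$}
\end{equation}
By Lemma~\ref{lem-laws}a and~b, the Counting Lemma then applies to every~$C_i$.

A process is \emph{small} if it is tidy and contains at most $a$ copies of each~$C_i$. We let $\names(\mu)$ consist of the names of the variables in~$\mu$, together with the positions in~$\Abs(\mu)$. Steps by rules I and~A never enlarge this set. The first lemma says that, among small processes, weak bisimilarity detects the effect of every other silent step.

\begin{lemma}\label{lem-profile}
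If $\mu$ and~$\nu$ are small and $\mu \approx \nu$, then $c(\mu) = c(\nu)$, $\mu(Y) = \nu(Y)$, and $\names(\mu) = \names(\nu)$.
\end{lemma}

\begin{proof}
The first equality is the Counting Lemma. Let $x \in \names(\mu)$. Then $\mu \weak{x} \mu$, by rule~N, if necessary preceded by rule~A and followed by rule~I. Since $x$ labels only loops, there is a path
\[
\nu \silent \nu_1 \silent \nu' \approx \mu
\]
such that $\nu_1$ contains a variable with name~$x$. We have $c(\nu') \leqslant c(\nu)$, and the Counting Lemma gives $c(\nu') = c(\mu) = c(\nu)$. So the path does not use~S1. It therefore creates no~$Y$, and $\nu'$ is small.

Taking $x = y$, we see that $Y$ occurs in~$\nu$ if it occurs in~$\mu$. By symmetry, the second equality holds for every pair of weakly bisimilar small processes.

Return to an arbitrary~$x$. By what was just shown, $\nu'(Y) = \mu(Y) = \nu(Y)$. So the path does not use S2 either, and consists of steps by rules I and~A. Hence $x \in \names(\nu_1) \subseteq \names(\nu)$. The third equality follows by symmetry.
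\end{proof}

\noindent
Call a pair $(s,\gamma)$ \emph{open} if $\gamma$ is small, $\gamma$ contains no control variables, and $s \notin \Abs(\gamma)$.

\begin{lemma}\label{lem-clean}
Let $(s,\gamma)$ be open. If $\gamma L_s \approx \nu$ for some small process~$\nu$ in which $L_s$ does not occur, then $\gamma L_s \approx \gamma R_s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-profile}, $\nu$ has as many copies of each $C_i$ and of~$Y$ as~$\gamma$, and it contains $D_i$ or~$W$ exactly if $\gamma$ does. Thus $\Abs(\nu) = \Abs(\gamma)$. By the same lemma, the control variables in~$\nu$ have their positions in $\Abs(\gamma) \cup \{s\}$. Furthermore, $s \in \names(\nu) \setminus \Abs(\nu)$, so $R_s$ occurs in~$\nu$. Now Lemma~\ref{lem-laws}c and~d give $\nu \simeq \gamma R_s$.
\end{proof}

\noindent
For open pairs, write $(s,\gamma) \leadsto (s',\gamma')$ if $\gamma L_s \step{\alpha} \gamma' L_{s'}$ by an edge rule, by S1 or~S2, or by one of the rules $D_i \step{\tau} \eps$ and $W \step{\tau} \eps$. The next lemma is where concreteness pays off. Up to equivalence, such a step can be answered only by its mirror image, just as under strong bisimilarity.

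\begin{lemma}\label{lem-move}
If $(s,\gamma) \leadsto (s',\gamma')$ and $\gamma L_s \approx \gamma R_s$, then $\gamma' L_{s'} \approx \gamma' R_{s'}$.
\end{lemma}

\begin{proof}
We refer to the step $\gamma L_s \step{\alpha} \gamma' L_{s'}$ as the challenge. Let $\pi$ be a path $\gamma R_s \weak{\alpha} \nu$ with $\nu \approx \gamma' L_{s'}$. By Lemma~\ref{lem-clean} it suffices to show that $\nu$ is small and does not contain~$L_{s'}$.

If the challenge uses an edge rule, then the visible step of~$\pi$ adds the same counter variable as the challenge, if any. So $c(\nu) \leqslant c(\gamma')$. Otherwise $\pi$ is silent and $c(\nu) \leqslant c(\gamma)$. In both cases $\nu$ has at most $a$ copies of each~$C_i$, and the Counting Lemma gives $c(\nu) = c(\gamma')$. It follows that, for each~$i$, the path~$\pi$ applies S1 to~$C_i$ exactly as often as the challenge does, that is, once or not at all.

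If the challenge uses~S1, then $\gamma$ contains no~$Y$, because $\gamma'$ is tidy. So $\nu$ is tidy in all cases, and hence small. Lemma~\ref{lem-profile} gives $\nu(Y) = \gamma'(Y)$. Therefore $\pi$ also applies S2 exactly as often as the challenge does. Consequently, each variable that occurs along~$\pi$ is a control variable or occurs in $\gamma$ or~$\gamma'$. Thus rule~A is used on~$\pi$ only for positions in $\Abs(\gamma) \cup \Abs(\gamma')$.

Suppose the challenge is silent. Then $s' = s$, and this position is in neither of the two sets. So $L_{s'}$ never appears on~$\pi$.

Suppose the challenge uses an edge rule. Then $\gamma \leqslant \gamma'$, so $s'$ is in neither of the two sets, and rule~A does not create~$L_{s'}$. The path~$\pi$ uses neither S1 nor~S2. Before its visible step, rule~A is therefore used only for positions in~$\Abs(\gamma)$, and $L_s$ does not appear. Hence the visible step is taken by~$R_s$ and creates~$R_{s'}$. Again $L_{s'}$ never appears.
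\end{proof}

\noindent
We can now follow a run of the machine backwards.

\begin{lemma}\label{lem-run}
Suppose that a run in which no counter exceeds~$a$ ends in $(q,w)$. Then $C^v L_q \not\approx C^v R_q$ for all $v \leqslant w$.
\end{lemma}

\begin{proof}
We use induction on the length of the run. For the empty run, $q = p_0$ and $v = 0$. We have $(p_0,\eps) \leadsto (\fin,\eps)$. Moreover $L_{\fin} \not\approx R_{\fin}$, since $L_{\fin}$ can perform~$f$, whereas silent steps lead from~$R_{\fin}$ to powers of~$R_{\fin}$ only. So Lemma~\ref{lem-move} gives the claim.

Let the last instruction of the run be $t = (p,\mathit{op},q)$, executed from $(p,w')$. By Lemma~\ref{lem-pre}, $u = \pre_t(v)$ is defined and $u \leqslant w'$. By induction, $C^u L_p \not\approx C^u R_p$. In view of Lemma~\ref{lem-move}, it suffices to find a $\leadsto$-path from $(q,C^v)$ to $(p,C^u)$. Note that the components of $u$ and~$v$ are at most~$a$, and that no~$C_j$ absorbs a state.

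If $\mathit{op} = \inc_i$ and $v_i > 0$, then $C^v = C^u C_i$. We take the step $(q,C^v) \leadsto (t,C^v)$ and continue with the sequence~(\ref{eq-dec}). All pairs in that sequence are open, because $t$ is absorbed by none of $C_j$, $D_i$ and~$Y$, and $p$ by none of $C_j$, $Y$ and~$W$.

In all other cases $C^v \delta_t = C^u$, and we take $(q,C^v) \leadsto (t,C^u) \leadsto (p,C^u)$. The middle pair is open: $C_j$ absorbs~$t$ only if $\mathit{op} = \reset_j$, and then $u_j = 0$.
\end{proof}

\noindent
With these lemmas available at level~$a$, we can pass to the next level.

\begin{theorem}\label{thm-unbounded}
If $\mathcal{N}$ is unbounded, then $C_i^a$ is concrete for all $i$ and~$a$.
\end{theorem}

\begin{proof}
We prove (\ref{eq-hyp}) by induction on~$a$. For $a = 0$ there is nothing to show. Assume~(\ref{eq-hyp}), fix~$i$, and put $\gamma = C_i^a D_i Y$. Suppose that $C_i^{a+1}$ is not concrete, say $C_i^{a+1} \approx \nu$ with $\nu(C_i) \leqslant a$. By the Counting Lemma, $\nu(C_i) = a$. We derive the following two claims.
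\begin{itemize}
\item[(i)] $C_i^{a+1} \approx \gamma$, that is, the step by rule~S1 is inert.
\item[(ii)] $\gamma L_{t_i} \approx \gamma R_{t_i}$.
\end{itemize}
These lead to a contradiction. Since $t_i = (q_i,\inc_i,z)$, the last four steps of~(\ref{eq-dec}) form a $\leadsto$-path from $(t_i,\gamma)$ to $(q_i,C_i^a)$. So (ii) and Lemma~\ref{lem-move} give $C_i^a L_{q_i} \approx C_i^a R_{q_i}$. However, Lemma~\ref{lem-gather}b provides a run to $(q_i, a e_i)$ in which no counter exceeds~$a$, and Lemma~\ref{lem-run} then says that these processes are not weakly bisimilar.

\medskip
\emph{Claim (i).} From $C_i^{a+1} \weak{d_i} \gamma$ we obtain a path $\nu \weak{d_i} \nu'$ with $\nu' \approx \gamma$. By the Counting Lemma $\nu'(C_i) \geqslant a$, so this path does not apply S1 to~$C_i$. Yet it passes through a process containing~$D_i$. No other silent rule creates a first copy of~$D_i$, so $D_i$ occurs in~$\nu$.

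Hence $\nu \step{d_i} \nu$. As $d_i$ labels only a loop, the answer of $C_i^{a+1}$ yields a silent path from $C_i^{a+1}$ to some $\mu' \approx C_i^{a+1}$ that passes through a process containing~$D_i$. This path applies~S1. Before the first such step only rules I and~A can be used, so that step leads to a process~$\gamma\rho$, where $\rho$ consists of control variables with positions in $\Abs(C_i)$. Lemma~\ref{lem-standard}b gives $C_i^{a+1} \approx \gamma\rho$. Since $\Abs(C_i) \subseteq \Abs(D_i)$, Lemma~\ref{lem-laws}d gives $\gamma\rho \simeq \gamma$.

\medskip
\emph{Claim (ii).} By rule~T1 we have $C_i^{a+1} \step{b_i} \gamma L_{t_i}$. By~(i) there is a path $\gamma \weak{b_i} \nu''$ with $\nu'' \approx \gamma L_{t_i}$. No step of this path adds a counter variable, and the Counting Lemma gives $\nu''(C_i) \geqslant a$. So the path uses neither S1 nor~T1, its visible step is by rule~T2, and $\nu''$ is small.

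By Lemma~\ref{lem-profile}, $\nu''$ contains~$Y$, so the path does not use S2 either. Hence rule~A is used only for positions in~$\Abs(\gamma)$. As $t_i \notin \Abs(\gamma)$, the variable~$L_{t_i}$ does not occur in~$\nu''$. The pair $(t_i,\gamma)$ is open, and the claim follows from Lemma~\ref{lem-clean}.
\end{proof}

\noindent
Putting the two halves together gives the main result.

\begin{theorem}[Undecidability of regularity]\label{thm-main}
Given a normed BPP system and one of its variables, it is undecidable whether that variable is regular with respect to branching bisimilarity. The same holds for every equivalence~$\asymp$ with ${\simeq} \subseteq {\asymp} \subseteq {\approx}$.
\end{theorem}

\begin{proof}
The system~$\Delta$ can be computed from~$\mathcal{N}$, and it is normed by Lemma~\ref{lem-laws}a. If $\mathcal{N}$ is bounded, then $L_{q_1}$ is $\simeq$-regular by Theorem~\ref{thm-bounded}, hence $\asymp$-regular. If $\mathcal{N}$ is unbounded, then by Theorem~\ref{thm-unbounded} no two distinct powers of~$C_1$ are weakly bisimilar. All of them are derivatives of~$L_{q_1}$, by Lemma~\ref{lem-laws}e. So $L_{q_1}$ is not $\approx$-regular, hence not $\asymp$-regular. The result now follows from Theorem~\ref{thm-dfs}.
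\end{proof}

\noindent
The theorem covers in particular $\eta$-bisimilarity and delay bisimilarity~\cite{GW96}. For branching bisimilarity it can be combined with the decision procedure of~\cite{CHL11}.

\begin{corollary}
For normed BPP, $\simeq$-regularity is recursively enumerable and its complement is not. No computable function of a system and a $\simeq$-regular process bounds the number of states of a smallest equivalent finite transition system.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm-chl}, one can search for the exponents in Lemma~\ref{lem-criterion}. With Theorem~\ref{thm-main} this proves the first statement. If a process is equivalent to a state of a transition system with $n$ states, and $X$ is unbounded from it, then two of $X^0,\ldots,X^n$ are equivalent. So a computable bound on~$n$, even one computed only for regular inputs but total as a function, would make the search finite and regularity decidable.
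\end{proof}

\noindent
Every congruence on the multisets over a finite set is finitely generated~\cite{Red65} and definable in Presburger arithmetic~\cite{ES69}. For strong bisimilarity on BPP, a defining formula can be read off from the linear invariants computed by Jan\v{c}ar~\cite{Jan03}. For branching bisimilarity such descriptions exist but cannot be found.

\begin{corollary}
No algorithm computes, from a normed BPP system, a Presburger formula that defines~$\simeq$ on its processes, or a finite set of pairs that generates~$\simeq$ as a congruence.
\end{corollary}

\begin{proof}
Given a formula for~$\simeq$, the condition of Lemma~\ref{lem-criterion} is a Presburger sentence, and hence decidable. This contradicts Theorem~\ref{thm-main}. The congruence generated by a finite set of pairs is the mutual reachability relation of the Petri net that has these pairs, in both directions, as its transitions. A Presburger formula for the mutual reachability relation of a Petri net can be computed~\cite{Ler22}, so the second statement reduces to the first.
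\end{proof}

\section{Concluding remarks}\label{sec-concl}

We proved that branching regularity is undecidable for normed BPP, and hence for BPP in general. This separates regularity from equivalence on that class, and it separates normed BPP from normed BPA, where both problems are decidable. The argument is phrased in terms of concrete processes. They are the processes on which the bisimulation game is forced to follow the machine, and the reduction makes the machine decide how far they extend.

Every variable of~$\Delta$ can terminate silently, and some such variables are necessary. In a normed system, the least number of visible steps needed to terminate is additive and is preserved by~$\simeq$. So $X^m \simeq X^{m'}$ with $m < m'$ forces $X \silent \eps$. If no variable has this property, Lemma~\ref{lem-criterion} says that a process is regular iff it has finitely many derivatives, which is decidable.

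The construction also relies on silent cycles, in rules I and~A. We do not know whether branching regularity is decidable for normed systems without such cycles. Nor have we addressed the divergence-preserving variant of branching bisimilarity, or systems over a fixed set of visible actions.

\section*{Appendix}

\noindent
\textbf{Lemma~\ref{lem-defender}.}
Let $\gamma_1^\circ = \gamma_2^\circ = \gamma$, and let $\sigma$ be a multiset of positions such that $(s,\gamma)$ is safe for each~$s$ in~$\sigma$. Then $\gamma_1 L_\sigma \simeq \gamma_2 R_\sigma$.

\begin{proof}
Let $\calR$ consist of all pairs $(\gamma_1 H_\sigma, \gamma_2 K_\sigma)$ with $\{H,K\} = \{L,R\}$ and with $\gamma_1$, $\gamma_2$ and~$\sigma$ as in the statement. This relation is symmetric. We show that it is a branching bisimulation. So take such a pair, put $\mu = \gamma_1 H_\sigma$ and $\nu = \gamma_2 K_\sigma$, and suppose $\mu \step{\alpha} \mu'$.

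The answer begins by removing the differences at absorbed positions. Write $\sigma = \sigma_1\sigma_2$, where $\sigma_1$ holds the positions of~$\sigma$ that lie in~$\Abs(\gamma)$, and $\sigma_2$ holds the others. Put
\[
\eta_1 = \gamma_1 H_{\sigma_1}, \qquad \eta = \gamma H_{\sigma_1}, \qquad \bar\nu = \eta K_{\sigma_2} .
\]
Then $\nu \silent \bar\nu$: rule~S2 turns $\gamma_2$ into~$\gamma$, rule~I removes $K_{\sigma_1}$, and rule~A creates~$H_{\sigma_1}$. Furthermore, $\mu = \eta_1 H_{\sigma_2}$ and $\eta_1^\circ = \eta$. For each~$s$ in~$\sigma_2$, the pair $(s,\eta)$ is safe by monotonicity, and $s \notin \Abs(\eta) = \Abs(\gamma)$. In particular $s \neq \fin$, and Lemma~\ref{lem-safe} applies to $(s,\eta)$. We also see that $\mu \mathrel{\calR} \bar\nu$. It remains to find $\nu'$ with $\bar\nu \step{(\alpha)} \nu'$ and $\mu' \mathrel{\calR} \nu'$.

\medskip
\emph{Case 1: the step is taken by a variable $H_s$ with $s$ in~$\sigma_2$.} As $s \neq \fin$, the rule is N, I or an edge rule. The process~$\bar\nu$ applies the corresponding rule to~$K_s$. For rules N and~I, at most the multiplicity of~$s$ in~$\sigma_2$ changes, and the resulting pair is in~$\calR$.

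For an edge rule $H_s \step{(s,s')} H_{s'}\delta$, the resulting pair is $(\eta_1\delta H_{\sigma'}, \eta\delta K_{\sigma'})$, where $\sigma'$ is $\sigma_2$ with one copy of~$s$ replaced by~$s'$. We have $(\eta_1\delta)^\circ = \eta\delta$. The pair $(s',\eta\delta)$ is safe by Lemma~\ref{lem-safe}b, and the other positions of~$\sigma'$ remain safe by monotonicity.

\medskip
\emph{Case 2: the step is $\eta_1 \step{\alpha} \eta_1'$,} so that $\mu' = \eta_1' H_{\sigma_2}$. If the rule is S2 and $\eta_1$ contains at least two copies of~$Y$, then $\eta_1'^\circ = \eta$, and we take $\nu' = \bar\nu$.

Otherwise we apply the same rule to~$\eta$, which is possible since every variable of~$\eta_1$ occurs in~$\eta$. This gives a step $\eta \step{\alpha} \eta'$, and we take $\nu' = \eta' K_{\sigma_2}$. We check that $\eta'^\circ = \eta_1'^\circ$.
\begin{itemize}
\item For rule~N nothing changes.
\item For rule~S2 the process~$\eta_1$ has a single~$Y$, so $\eta_1 = \eta$.
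\item Any other rule has the form $X \step{\alpha} \rho$ with $X \neq Y$. Writing $\eta_1 = \theta X$, we have $\eta = \theta^\circ X$, and therefore $\eta'^\circ = (\theta^\circ\rho)^\circ = (\theta\rho)^\circ = \eta_1'^\circ$.
\end{itemize}
By Lemma~\ref{lem-safe}a, the pair $(s,\eta'^\circ)$ is safe for each~$s$ in~$\sigma_2$. Hence $\mu' \mathrel{\calR} \nu'$.
\end{proof}

\end{document}
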